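\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}

\title{Bollob\'as's Conjecture on Cancellative $5$-Graphs\\ and Its Spectral Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is cancellative if no edge contains the symmetric difference of two
other edges. In 1974 Bollob\'as conjectured that the balanced complete $r$-partite
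$r$-graph $T_r(n)$ has the most edges among all cancellative $r$-graphs on $n$
vertices. He proved this for $r=3$, Sidorenko [Math. Notes, 41 (1987) 247--259]
proved it for $r=4$, and Shearer [Electron. J. Combin., 3 (1996) R15] disproved it
for $r\geq 11$. In this paper, we study the uniformities in between.

Our main result shows that if $n$ is sufficiently large or divisible by five, then
$T_5(n)$ is the unique cancellative $5$-graph on $n$ vertices with the maximum
$p$-spectral radius, for every $1<p\leq\infty$. The case $p=\infty$ confirms
Bollob\'as's conjecture for $r=5$ and these values of $n$. The proof determines the
Lagrangian density of cancellative $5$-graphs and then applies an inequality of
Liu, Ni, Wang and Kang. In addition, we show that the conjecture is false for every
$r\geq 8$, and that it is false even asymptotically for every $r\geq 9$.
\end{abstract}

\section{Introduction}
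\label{sec1}

An $r$-uniform hypergraph (an \emph{$r$-graph}) $H$ is \emph{cancellative} if
$A\cup B=A\cup C$ implies $B=C$ for all edges $A,B,C$. Equivalently, the symmetric
difference $B\triangle C$ of two distinct edges is never contained in an edge. A
graph is cancellative exactly when it is triangle-free, so the problem of finding
the largest cancellative $r$-graph extends Mantel's theorem. It was raised by Katona
\cite{Katona1974} and is one of the oldest hypergraph Tur\'an problems (see the survey
\cite{Keevash2011}).

Every $r$-partite $r$-graph is cancellative. Let $T_r(n)$ be the complete $r$-partite
$r$-graph on $n$ vertices whose parts are as equal as possible, and let
\[
t_r(n)=\prod_{i=0}^{r-1}\Big\lfloor\frac{n+i}{r}\Big\rfloor
\]
be its number of edges. The purpose of this paper is to show that $T_5(n)$ is
extremal, both for the number of edges and for the spectral radius.

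\subsection{Tur\'an-type problem for cancellative hypergraphs}

Bollob\'as \cite{Bollobas1974} solved Katona's problem for $r=3$ and proposed the
following general answer.

\begin{conjecture}[\cite{Bollobas1974}]\label{conj:Bollobas}
Every cancellative $r$-graph on $n$ vertices has at most $t_r(n)$ edges.
\end{conjecture}

Frankl and F\"uredi \cite{Frankl-Furedi1984} verified the conjecture for $n\leq 2r$.
In 1987, Sidorenko \cite{Sidorenko1987} proved it for $r=4$. Stability versions for
$r=3$ and $r=4$ are due to Keevash and Mubayi \cite{Keevash-Mubayi2004} and Pikhurko
\cite{Pikhurko2008}, respectively. In the other direction, Shearer \cite{Shearer1996}
found counterexamples for $r\geq 11$, and Tolhuizen \cite{Tolhuizen2000} showed that
for large $r$ the conjectured bound is too small by a factor exponential in $r$.
To the best of our knowledge, no further uniformity has been confirmed since
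Sidorenko's work.

For $r\leq 4$, it suffices to forbid the triples $B\triangle C\subseteq A$ with
$|B\triangle C|=2$. This is no longer so for $r=5$. Frankl and F\"uredi
\cite{Frankl-Furedi1989} showed that this weaker problem is then solved by blow-ups
of the Steiner system $S(4,5,11)$ (see also Norin and Yepremyan
\cite{Norin-Yepremyan2017}). Their theorem bounds the asymptotic edge density of a
cancellative $5$-graph by $720/11^4\approx 0.0492$, whereas the conjectured value is
$5!/5^5=0.0384$. More recently, Chao and Yu \cite{Chao-Yu2024} and Liu \cite{Liu2025}
found a family of three-edge $r$-graphs for which $T_r(n)$ is extremal in every
uniformity. For $r=5$ that family contains $\{12345,\,12367,\,45689\}$, which is itself
cancellative, so their results do not apply to Conjecture \ref{conj:Bollobas}.

\subsection{$p$-spectral radius of hypergraphs}

For an $r$-graph $H$ and a nonnegative vector $\bm{x}$ indexed by $V(H)$, put
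\[
P_H(\bm{x})=\sum_{e\in E(H)}\prod_{v\in e}x_v .
\]
For $1\leq p\leq\infty$, the \emph{$p$-spectral radius} of $H$, introduced by Keevash,
Lenz and Mubayi \cite{Keevash-Lenz-Mubayi2014}, is
\[
\lambda^{(p)}(H):=r!\max_{\|\bm{x}\|_p=1}P_H(\bm{x}).
\]
A nonnegative vector attaining the maximum is an \emph{eigenvector} corresponding to
$\lambda^{(p)}(H)$.

\begin{remark}
The number $\lambda^{(1)}(H)$ is the Lagrangian of $H$, and
$\lambda^{(\infty)}(H)=r!\,e(H)$. Between them, $\lambda^{(r)}(H)/(r-1)!$ is the
spectral radius of the adjacency tensor \cite{Cooper-Dutle2012}.
\end{remark}

\subsection{Spectral Tur\'an-type problem for cancellative hypergraphs}

Conjecture \ref{conj:Bollobas} concerns the case $p=\infty$ of the following problem.

\begin{problem}\label{problem:main}
What is the maximum $p$-spectral radius of a cancellative $r$-graph on $n$ vertices?
\end{problem}

Ni, Liu and Kang \cite{Ni-Liu-Kang2024} treated the case $r=3$. Our approach comes from
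the work of Liu, Ni, Wang and Kang \cite{Liu-Ni-Wang-Kang2024} on expanded cliques and
generalized fans. They bound $\lambda^{(p)}$ by a geometric mean of the Lagrangian and
the number of edges (Lemma \ref{lem:Holder} below). A sharp bound on the Lagrangian then
controls all $p$-spectral radii, and symmetrization leads to an exact result. For their
families, an optimal vector for the Lagrangian has a support so small that Maclaurin's
inequality gives the sharp bound. For cancellative $5$-graphs this step is the main
difficulty.

\subsection{Main results}

Our first main result solves Problem \ref{problem:main} for $r=5$ and large $n$.

\begin{theorem}\label{thm:main-1}
There is $n_0$ such that the following holds whenever $n\geq n_0$ or $5\mid n$. If
$1<p\leq\infty$ and $H$ is a cancellative $5$-graph on $n$ vertices, then
$\lambda^{(p)}(H)\leq\lambda^{(p)}(T_5(n))$, and equality holds only for $H\cong T_5(n)$.
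\end{theorem}

Note that $n_0$ does not depend on $p$. Taking $p=\infty$ gives the case $r=5$ of
Conjecture \ref{conj:Bollobas} for the same values of $n$.

\begin{corollary}\label{coro:edges}
If $n\geq n_0$ or $5\mid n$, then $T_5(n)$ is the unique largest cancellative $5$-graph
on $n$ vertices.
\end{corollary}

Theorem \ref{thm:main-1} rests on the following sharp bound, which is attained by a
single edge.

\begin{theorem}\label{thm:Lagrangian}
Every cancellative $5$-graph $H$ satisfies $\lambda^{(1)}(H)\leq 5!/5^5$.
\end{theorem}

Together with Lemma \ref{lem:Holder}, it yields bounds that hold for every $n$.

\begin{corollary}\label{coro:all-n}
Let $H$ be a cancellative $5$-graph on $n$ vertices. Then $e(H)\leq (n/5)^5$, and for
$1<p\leq\infty$,
\[
\lambda^{(p)}(H)\leq 5!\cdot 5^{-5/p}\,e(H)^{1-1/p}.
\]
\end{corollary}

Our second main result lowers the uniformity from which Conjecture \ref{conj:Bollobas}
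is known to fail.

\begin{theorem}\label{thm:main-2}
Conjecture \ref{conj:Bollobas} is false for every $r\geq 8$. More precisely,
\begin{enumerate}
\item[$(1)$] there is a cancellative $8$-graph on $30$ vertices with $37500$ edges, while
$t_8(30)=36864$;
\item[$(2)$] for $r\geq 9$ and all sufficiently large $n$, there is a cancellative $r$-graph
$H$ on $n$ vertices with $\lambda^{(p)}(H)>1.07\,\lambda^{(p)}(T_r(n))$ for every
$1\leq p\leq\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide the cases $r=6$ and $r=7$. For $r=5$, the exact bound $t_5(n)$ remains
unproved for finitely many $n$ not divisible by five.
\end{remark}

The rest of the paper is arranged as follows. Section \ref{sec2} collects notation and
simple lemmas. Theorem \ref{thm:Lagrangian} is proved in Section \ref{sec3}. Sections
\ref{sec4} and \ref{sec5} contain the proofs of Theorem \ref{thm:main-1} and Theorem
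\ref{thm:main-2}, and the last section lists open problems.

\section{Preliminaries}
\label{sec2}

\subsection{Notation}

A set of vertices is \emph{covered} if it lies in an edge, and $H$ \emph{covers pairs} if
every pair of its vertices is covered. The \emph{link} of a vertex $v$ is
$\{e\setminus\{v\}: v\in e\in E(H)\}$, and its size is the degree $d(v)$. A \emph{blow-up}
of $H$ is obtained by replacing each vertex with a set of copies and each edge with all of
its transversals. We call a $5$-graph \emph{thin} if every $4$-set lies in at most one edge.

Given a vector $\bm{x}$ and a set $U$ of vertices, we write
\[
x_U=\prod_{v\in U}x_v,\qquad s_j(U)=\sum_{v\in U}x_v^j,\qquad
\sigma_j(U)=\sum_{S\in\binom{U}{j}}x_S .
\]

\subsection{Bounds on the $p$-spectral radius}

The following inequality is the key step in the spectral stability criterion of Liu, Ni,
Wang and Kang.

\begin{lemma}[{\cite[proof of Lemma 3.1]{Liu-Ni-Wang-Kang2024}}]\label{lem:Holder}
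For every $r$-graph $H$ and $1<p\leq\infty$,
\[
\lambda^{(p)}(H)\leq \big(r!\,e(H)\big)^{1-1/p}\,\lambda^{(1)}(H)^{1/p}.
\]
\end{lemma}

\begin{proof}
The case $p=\infty$ is trivial. Otherwise let $\|\bm{x}\|_p=1$. H\"older's inequality gives
$\sum_e x_e\leq e(H)^{1-1/p}\big(\sum_e x_e^p\big)^{1/p}$, and the numbers $x_v^p$ sum to $1$.
\end{proof}

This inequality is an equality for $T_r(n)$, whether or not $r$ divides $n$.

\begin{lemma}\label{lem:lambdaT}
For $n\geq r$ and $1\leq p\leq\infty$, we have
$\lambda^{(p)}(T_r(n))=r!\,r^{-r/p}\,t_r(n)^{1-1/p}$.
\end{lemma}

\begin{proof}
The AM--GM inequality gives $\lambda^{(1)}(T_r(n))\leq r!/r^r$, so the upper bound follows
from Lemma \ref{lem:Holder}. It is attained by giving weight $(rn_i)^{-1/p}$ to each vertex
in a part of size $n_i$.
\end{proof}

\begin{lemma}[\cite{Frankl-Rodl1984}]\label{lem:Frankl-Rodl}
Every $r$-graph $H$ with at least one edge has an eigenvector corresponding to
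$\lambda^{(1)}(H)$ whose support induces a subgraph that covers pairs.
\end{lemma}

\subsection{Cancellative hypergraphs}

\begin{lemma}\label{lem:basic}
A blow-up of a cancellative $r$-graph is cancellative. A cancellative $5$-graph that covers
pairs is thin.
\end{lemma}

\begin{proof}
Suppose that $B\triangle C\subseteq A$ for edges $A$ and $B\neq C$ of a blow-up, and let
$A',B',C'$ be the corresponding original edges. Then $B'\triangle C'\subseteq A'$, so $B'=C'$.
Hence $B\triangle C$ contains two copies of one vertex, and these cannot both lie in $A$.
For the second assertion, two edges that share four vertices have a pair as their symmetric
difference, and this pair is not covered.
\end{proof}

\section{Lagrangians of cancellative $5$-graphs}
\label{sec3}

We shall deduce Theorem \ref{thm:Lagrangian} from the following statement, which also
identifies the case of equality.

\begin{proposition}\label{prop:single-edge}
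Let $G$ be a thin cancellative $5$-graph with $\lambda^{(1)}(G)\geq 5!/5^5$. If
$\lambda^{(1)}(G)$ has an eigenvector with all entries positive, then $G$ has exactly five
vertices.
\end{proposition}

Throughout this section we suppose that $G$ is a counterexample, with vertex set $V$ of size
$m\geq 6$ and positive eigenvector $\bm{x}$. Put
\[
P=P_G(\bm{x})\geq 5^{-5},\qquad s=s_2(V),\qquad \nu=s_3(V)-s^2=\sum_{v\in V}x_v(x_v-s)^2 .
\]
For $S\subseteq V$, let $\partial_S=\sum_{e\supseteq S}x_{e\setminus S}$, where $e$ ranges over
$E(G)$. The proof has three steps.
\begin{itemize}\setlength{\itemsep}{0pt}
\item We choose a random edge $A$ according to $\bm{x}$. The optimality of $\bm{x}$ controls the
moments of the weights on $A$ (Lemma \ref{lem:second-order}).
\item The edges meeting $A$ in three vertices define an edge-colored graph outside $A$. A first
count in this graph shows that $1/18\leq s<0.075$ and that $\nu$ is small (Lemma \ref{lem:window}).
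\item In this range the colored graph has many triangles of a certain type. They force many
uncovered $4$-sets (Lemma \ref{lem:Z}), which leaves too little room for the edges meeting $A$ in
two vertices (Lemma \ref{lem:R}).
\end{itemize}

\subsection{A random edge}

By Lagrange's method, $\partial_{\{v\}}=5P$ for every $v\in V$. Choose an edge $A$ of $G$ with
probability $x_A/P$. Then $\mathbb{P}(S\subseteq A)=x_S\partial_S/P$, and in particular
$\mathbb{P}(v\in A)=5x_v$. We write
\[
O=V\setminus A,\qquad a=s_1(A).
\]
Note that $a<1$, because $m\geq 6$. The bound on $m$ in the next lemma is the argument of
Sidorenko \cite{Sidorenko1987} and of Frankl and F\"uredi \cite{Frankl-Furedi1989}.

\begin{lemma}\label{lem:order}
We have $m\leq 18$ and $x_v\leq 1/5$ for all $v$. Consequently, $1/18\leq s<1/5$.
\end{lemma}

\begin{proof}
Since $G$ is thin, Maclaurin's inequality gives
\[
5mP=\sum_{v\in V}\partial_{\{v\}}\leq\sigma_4(V)\leq\binom{m}{4}m^{-4}.
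\]
Hence $0.0384\leq 120P\leq (m-1)(m-2)(m-3)/m^4$. The right-hand side decreases for $m>12$ and is
less than $0.0376$ at $m=19$, so $m\leq 18$ and $s\geq 1/m\geq 1/18$. As $5x_v$ is a probability,
$x_v\leq 1/5$. Not all entries equal $1/5$, so $s<1/5$.
\end{proof}

For $f\colon V\to\mathbb{R}$, let $\bar f=\sum_v x_vf(v)$ and
$\Var f=\sum_v x_v(f(v)-\bar f)^2$. Define the symmetric bilinear form
\[
Q(f,g)=\E\sum_{\substack{u,v\in A\\ u\neq v}}f(u)g(v),
\]
where the sum is over ordered pairs.

\begin{lemma}\label{lem:second-order}
For every $f$, we have $20\bar f^{\,2}-5\Var f\leq Q(f,f)\leq 20\bar f^{\,2}$.
\end{lemma}

\begin{proof}
Since $Q(f,1)=20\bar f$, we have $Q(f,f)=Q(f-\bar f,f-\bar f)+20\bar f^{\,2}$. So we may assume
that $\bar f=0$. Then $\big(x_v(1+\tau f(v))\big)_{v\in V}$ is a probability vector for small
$|\tau|$. The second derivative of $P_G$ along this line at $\tau=0$ is $P\cdot Q(f,f)$, and it is
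at most $0$ by the maximality of $\bm{x}$. On the other hand,
$Q(f,f)=\E\big(\sum_{v\in A}f(v)\big)^2-5\Var f\geq-5\Var f$.
\end{proof}

The function $f(v)=x_v$ has mean $s$ and variance $\nu$, and $Q(f,f)=2\,\E\,\sigma_2(A)$. Since
$a^2=s_2(A)+2\sigma_2(A)$, we obtain
\begin{equation}\label{eq:moments}
\E\,a=5s,\qquad \E\,s_2(A)=5(s^2+\nu),\qquad \E\,\sigma_2(A)\leq 10s^2,\qquad \E(a-5s)^2\leq 5\nu .
\end{equation}
Moreover, $\sigma_2(O)=\sigma_2(V)-\sigma_2(A)-a(1-a)=\frac{1-s}{2}-a+s_2(A)+\sigma_2(A)$, and so
\begin{equation}\label{eq:sigma2O}
\E\,\sigma_2(O)\leq \frac12-\frac{11}{2}s+15s^2+5\nu .
\end{equation}

For $j\in\{2,3\}$ we have $\sum_{|S|=j}x_S\partial_S=10P$. By the Cauchy--Schwarz inequality,
\[
\E\sum_{S\in\binom{A}{j}}\partial_S=\frac1P\sum_{S\in\binom{V}{j}}x_S\partial_S^2\geq\frac{100P}{\sigma_j(V)} .
\]
Here $2\sigma_2(V)=1-s$ and $6\sigma_3(V)=(1-s)(1-2s)+2\nu$. As $P\geq 5^{-5}$, it follows that
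\begin{equation}\label{eq:CS}
\E\sum_{S\in\binom{A}{2}}\partial_S\geq\frac{0.064}{1-s},\qquad
\E\sum_{S\in\binom{A}{3}}\partial_S\geq\frac{0.192}{(1-s)(1-2s)+2\nu}.
\end{equation}

\subsection{The eigenvector is nearly uniform}

Fix an edge $A$. A pair $uv\subseteq O$ has \emph{color} $F\in\binom{A}{2}$ if
$(A\setminus F)\cup\{u,v\}$ is an edge of $G$. We record two facts.
\begin{itemize}\setlength{\itemsep}{0pt}
\item Each pair has at most one color, since two edges with the same trace on $O$ have their
symmetric difference inside $A$. This observation goes back to Frankl and F\"uredi
\cite{Frankl-Furedi1984}.
\item The pairs of any one color form a matching, since $G$ is thin.
\end{itemize}
Let $\Gamma_F$ be the sum of $x_ux_v$ over the pairs of color $F$, and let $\Gamma=\sum_F\Gamma_F$.
The two facts give
\begin{equation}\label{eq:Gamma-upper}
\Gamma\leq\sigma_2(O),\qquad \Gamma_F\leq\frac12 s_2(O).
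\end{equation}
No other edge meets $A$ in four vertices, so $\partial_{A\setminus F}=x_F+\Gamma_F$. Summing over $F$
and using \eqref{eq:moments} and \eqref{eq:CS}, we find
\begin{equation}\label{eq:Gamma-lower}
\E\,\Gamma\geq\frac{0.192}{(1-s)(1-2s)+2\nu}-10s^2 .
\end{equation}
Combining this with \eqref{eq:sigma2O} and \eqref{eq:Gamma-upper} gives
\begin{equation}\label{eq:first-count}
0.192\leq\big((1-s)(1-2s)+2\nu\big)\Big(\frac12-\frac{11}{2}s+25s^2+5\nu\Big).
\end{equation}

\begin{lemma}\label{lem:s<0.1}
$s<0.1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:order}, $\nu\leq s/5-s^2$. Hence \eqref{eq:first-count} implies that
\[
0.192\leq(1-2.6s)(0.5-4.5s+20s^2)=0.5-5.8s+31.7s^2-52s^3 .
\]
This cubic is convex on $[0.1,0.2]$, and its values at the endpoints are $0.185$ and $0.192$. It is
therefore less than $0.192$ on $[0.1,0.2)$. Since $s<0.2$, the lemma follows.
\end{proof}

From now on we set $M:=1.6s$.

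\begin{lemma}\label{lem:max-weight}
$x_v\leq M$ for every $v\in V$.
\end{lemma}

\begin{proof}
Let $L$ be the link of $v$. Put $z_u=x_u/(1-x_v)$ for $u\neq v$, so that $z_u\leq 1/4$ and
$\sum_u z_u=1$. Let
\[
t=\sum_{u\neq v}z_u^2=\frac{s-x_v^2}{(1-x_v)^2}.
\]
For each pair $uw$, the pairs that complete it to an edge of $L$ form a matching. Therefore
\[
6P_L(\bm{z})\leq\sum_{uw}z_uz_w\,\frac{t-z_u^2-z_w^2}{2}
=\frac{t(1-t)}{4}-\frac12\sum_{u}z_u\cdot z_u^2(1-z_u).
\]
The function $z^2(1-z)$ is convex on $[0,1/3]$, so the last sum is at least $t^2(1-t)$ by Jensen's
inequality. With $\varphi(t)=t(1-t)(1-2t)$, we get
\[
0.0384\leq 24\,\partial_{\{v\}}\leq(1-x_v)^4\varphi(t).
\]

Suppose that $x_v>M$. The function $(s-\xi^2)/(1-\xi)^2$ decreases for $\xi\geq s$, so
$t\leq t_0:=(s-M^2)/(1-M)^2$. As $s<0.1$, we have $s\leq t_0\leq 0.15$. Since $\varphi$ increases on
$[0,0.2]$,
\[
0.0384\leq(1-M)^4\varphi(t_0)\leq s(1-2.56s)(1-1.6s)^2(1-s)(1-2s)=:g(s).
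\]
The function $\log g$ is concave on $(0,0.1]$, and its derivative at $0.09$ lies in $(0,0.52)$. Also
$g(0.09)<0.0379$. Hence $g(s)<0.0379\,\mathrm{e}^{0.0052}<0.0382$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:window}
$s<0.075$ and $\nu<0.00234$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:order} and Lemma \ref{lem:max-weight},
\begin{equation}\label{eq:nu}
\nu\leq\sum_{v\in V}x_v\Big(x_v-\frac1m\Big)^2\leq M\Big(s-\frac1m\Big)\leq 1.6s\Big(s-\frac1{18}\Big).
\end{equation}
Substituting this in \eqref{eq:first-count} yields
\[
0.192\leq\Big(1-\frac{143}{45}s+5.2s^2\Big)\Big(\frac12-\frac{107}{18}s+33s^2\Big).
\]
Both factors are positive and convex. Evaluating them at $0.075$ and $0.1$ shows that on
$[0.075,0.1]$ they are at most $0.791$ and $0.24$, respectively. As $0.791\cdot 0.24<0.192$, we have
$s<0.075$. The bound on $\nu$ now follows from \eqref{eq:nu}.
\end{proof}

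\subsection{Triangles force uncovered sets}

Inequality \eqref{eq:first-count} holds, for example, for the uniform vector on $15$ vertices, so a
finer count is needed. Throughout this subsection the edge $A$ is fixed.

We call $D\in\binom{A}{2}$ a \emph{label} of a pair $uv\subseteq O$ if $D\cup\{u,v\}$ is not covered. Let
$\ell(uv)$ be the number of labels of $uv$. Since $G$ is cancellative, the following rules hold.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(R1)] If $uv$ has color $F$, then $F$ is a label of $uv$, and no pair in $A\setminus F$ is a label
of $uv$.
\item[(R2)] If $wu$ and $wv$ have colors $F$ and $F'$ with $|F\cap F'|=1$, then $F\triangle F'$ is a
label of $uv$.
\end{enumerate}
Indeed, in (R1) the set $F\cup\{u,v\}$ is the symmetric difference of the edges $A$ and
$(A\setminus F)\cup\{u,v\}$, and the latter edge covers the other sets in question. In (R2) the set
$(F\triangle F')\cup\{u,v\}$ is the symmetric difference of $(A\setminus F)\cup\{w,u\}$ and
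$(A\setminus F')\cup\{w,v\}$.

For $u\in O$, let $N(u)$ be the set of all $w$ such that $uw$ is colored. For a colored pair $uv$, let
$N_v(u)$ be the set of all $w\in N(u)$ such that the colors of $uw$ and $uv$ are disjoint.

\begin{lemma}\label{lem:labels}
If $uv$ is colored, then $|N_v(u)\cap N(v)|\leq 2(\ell(uv)-1)$.
\end{lemma}

\begin{proof}
Let $w\in N_v(u)\cap N(v)$. Name the vertices of $A$ as $1,\ldots,5$ so that $uv$ has color $12$ and $uw$
has color $34$. The color of $vw$ is neither $12$ nor $34$, as color classes are matchings. If it were
$15$, then (R2) would make $25$ a label of $uw$, contrary to (R1). The colors $25$, $35$ and $45$ are
excluded in the same way. So we may assume that $vw$ has color $13$. By (R2), $14$ is then a label of $uv$.

We have thus assigned to $w$ a label of $uv$ that has one vertex in the color of $uv$ and the other in the
color of $uw$. This label is not the color of $uv$, so it is one of $\ell(uv)-1$ labels. Each such label
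leaves two possibilities for the color of $uw$, and this color determines $w$.
\end{proof}

For a pair $uv$, put $\omega(uv)=x_u^2x_v+x_ux_v^2$. The AM--GM inequality gives
\begin{equation}\label{eq:AMGM}
6x_T\leq\sum_{uv\subseteq T}\omega(uv)\qquad\text{for every triple }T.
\end{equation}
Define
\[
\Omega=\sum_{uv\subseteq O}\omega(uv),\qquad
\Omega'=\sum_{uv\ \mathrm{colored}}\omega(uv),\qquad
Z=\sum_{uv\ \mathrm{colored}}(\ell(uv)-1)\,\omega(uv).
\]

\begin{lemma}\label{lem:Z}
$\displaystyle Z\geq\frac{3\Gamma^2}{1-a}-(1-a)\Gamma-\frac{\Omega'}{2}$.
\end{lemma}

\begin{proof}
Write $b_u=s_1(N(u))$. If $uv$ is colored, then $N_v(u)$ and $N(v)$ are subsets of $O\setminus\{v\}$, so
\begin{equation}\label{eq:inclusion-exclusion}
s_1(N_v(u))+b_v\leq 1-a-x_v+s_1\big(N_v(u)\cap N(v)\big).
\end{equation}
We multiply \eqref{eq:inclusion-exclusion} by $x_ux_v$ and sum over all ordered colored pairs $(u,v)$.

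Consider the first term. For fixed $u$ and $F\in\binom{A}{2}$, let $z_F$ be the weight of the vertex joined
to $u$ in color $F$, or $0$ if there is none. Let $K$ be the adjacency matrix of the disjointness graph on
$\binom{A}{2}$. This is the Petersen graph, which is $3$-regular with least eigenvalue $-2$. Hence
$K+2I-\frac12J$ is positive semidefinite, where $J$ is the all-ones matrix, and
\[
\sum_{v\in N(u)}x_v\,s_1(N_v(u))=\bm{z}^{\mathrm{T}}K\bm{z}\geq\frac12b_u^2-2\sum_{v\in N(u)}x_v^2 .
\]
So the first term contributes at least $\frac12\sum_ux_ub_u^2-2\Omega'$. The term $b_v$ contributes
$\sum_vx_vb_v^2$, and the term $1-a-x_v$ contributes $2(1-a)\Gamma-\Omega'$.

The last term contributes the sum of $x_ux_vx_w$ over all ordered triples $(u,v,w)$ such that all three pairs
are colored and the colors of $uv$ and $uw$ are disjoint. This condition is symmetric in $v$ and $w$. Since
$2x_vx_w\leq x_v^2+x_w^2$, Lemma \ref{lem:labels} bounds the contribution by
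\[
\sum_{(u,v)}x_ux_v^2\,|N_v(u)\cap N(v)|\leq 2Z .
\]
Altogether,
\[
\frac32\sum_{u\in O}x_ub_u^2\leq 2(1-a)\Gamma+\Omega'+2Z .
\]
Finally, $\sum_ux_ub_u=2\Gamma$, so $\sum_ux_ub_u^2\geq 4\Gamma^2/(1-a)$ by the Cauchy--Schwarz inequality.
\end{proof}

Set $\mu:=(19M-1)/6$. Then $\mu>0$, because $s\geq 1/18$.

\begin{lemma}\label{lem:R}
For every edge $A$,
\[
\sum_{D\in\binom{A}{2}}\partial_D\leq\sigma_3(A)+(10M-2a)s_2(O)+\frac{13}{12}\Omega
+\frac{7M}{6}\sigma_2(O)+\frac{25}{72}a^2(1-a)-\mu\Gamma .
\]
\end{lemma}

\begin{proof}
An edge $B$ containing a pair of $A$ satisfies $|A\cap B|\in\{5,3,2\}$. Accordingly,
\begin{equation}\label{eq:split}
\sum_{D\in\binom{A}{2}}\partial_D=\sigma_3(A)+\sum_{F\in\binom{A}{2}}s_1(A\setminus F)\,\Gamma_F+Y,
\qquad\text{where } Y=\sum_{B:\,|A\cap B|=2}x_{B\setminus A}.
\end{equation}
We have $\sum_Fs_1(A\setminus F)=6a$ and $s_1(A\setminus F)\geq a-2M$. In view of \eqref{eq:Gamma-upper},
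\begin{align}
\sum_Fs_1(A\setminus F)\,\Gamma_F
&=3a\,s_2(O)-\sum_Fs_1(A\setminus F)\Big(\frac12s_2(O)-\Gamma_F\Big)\nonumber\\
&\leq 3a\,s_2(O)-(a-2M)\big(5s_2(O)-\Gamma\big)\nonumber\\
&=(10M-2a)s_2(O)+(a-2M)\Gamma .\label{eq:middle}
\end{align}

To bound $Y$, fix a pair $uv\subseteq O$ and count the edges $B\supseteq\{u,v\}$ with $|A\cap B|=2$. Since $G$ is
thin, $B$ is determined by $D=A\cap B$, so there are at most $10$ such edges. If $uv$ has color $F$, then $D$ is
not a label of $uv$. Nor is $D$ one of the three pairs in $A\setminus F$, for then the only edge containing
$D\cup\{u,v\}$ is $(A\setminus F)\cup\{u,v\}$. By (R1), there are at most $7-\ell(uv)$ such edges in this case.
Now \eqref{eq:AMGM} and Lemma \ref{lem:Z} give
\[
6Y\leq 10\Omega-4\Omega'-Z\leq 10\Omega-\frac72\Omega'+(1-a)\Gamma-\frac{3\Gamma^2}{1-a}.
\]
By Lemma \ref{lem:max-weight}, $\Omega-\Omega'\leq 2M(\sigma_2(O)-\Gamma)$. Thus
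\begin{equation}\label{eq:Y}
Y\leq\frac{13}{12}\Omega+\frac{7M}{6}\big(\sigma_2(O)-\Gamma\big)+\frac{1-a}{6}\Gamma-\frac{\Gamma^2}{2(1-a)} .
\end{equation}
The terms of \eqref{eq:middle} and \eqref{eq:Y} that involve $\Gamma$ add up to
\[
\frac{5a}{6}\Gamma-\frac{\Gamma^2}{2(1-a)}-\mu\Gamma\leq\frac{25}{72}a^2(1-a)-\mu\Gamma ,
\]
where we completed the square. Substituting in \eqref{eq:split} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Lagrangian}}

To average Lemma \ref{lem:R} over the random edge $A$, we need some third moments.

\begin{lemma}\label{lem:third-moments}
The following inequalities hold:
\begin{align*}
\E\,\sigma_3(A)&\leq 10s^3+11s\nu, &
\E\big[(10M-2a)s_2(O)\big]&\leq 6s^2-30s^3,\\
\E\,\Omega&\leq s-11s^2+30s^3-(6-58s)\nu, &
\E\big[a^2(1-a)\big]&\leq 25s^2(1-5s)+5(1-10s)\nu .
\end{align*}
\end{lemma}

\begin{proof}
Let $f(v)=x_v$ and $h_\pm=f^2\pm Mf$. The function $\xi^2-M\xi$ is $M$-Lipschitz on $[0,M]$, so
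$\Var h_-\leq M^2\nu$. By Lemma \ref{lem:second-order},
\[
4M\,Q(f^2,f)=Q(h_+,h_+)-Q(h_-,h_-)\leq 80Ms(s^2+\nu)+5M^2\nu .
\]
As $M=1.6s$, this says that $Q(f^2,f)\leq 20s^3+22s\nu$. By \eqref{eq:AMGM},
$\E\,\sigma_3(A)\leq\frac12Q(f^2,f)$, which is the first inequality.

The identity $\xi^3=s^3+3s^2(\xi-s)+(\xi-s)^2(\xi+2s)$ shows that
\[
\E\,s_3(A)=5\sum_vx_v^4\leq 5s^3+5(M+2s)\nu=5s^3+18s\nu .
\]
Consequently, $\E[a\,s_2(A)]=\E\,s_3(A)+Q(f^2,f)\leq 25s^3+40s\nu$. The next two inequalities follow from these
bounds and \eqref{eq:moments} upon expanding
\begin{align*}
(10M-2a)s_2(O)&=(16s-2a)\big(s-s_2(A)\big),\\
\Omega=s_1(O)s_2(O)-s_3(O)&=(1-a)\big(s-s_2(A)\big)-(s^2+\nu)+s_3(A).
\end{align*}
For the last inequality, put $\delta=a-5s$. Then
\[
a^2(1-a)=25s^2(1-5s)+(10s-75s^2)\delta+(1-10s-a)\delta^2 .
\]
It remains to use $a\geq 0$, $1-10s>0$ and \eqref{eq:moments}.
\end{proof}

\noindent\emph{Proof of Proposition \ref{prop:single-edge}}.
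By Lemma \ref{lem:window}, the number $c=(1-s)(1-2s)$ is at least $0.786$. Also $1/c\geq 1+3s+7s^2$ and
$1/(c+2\nu)\geq 1/c-2\nu/c^2$. So \eqref{eq:Gamma-lower} gives
\[
\E\,\Gamma\geq 0.192(1+3s+7s^2)-10s^2-0.63\nu .
\]
Take expectations in Lemma \ref{lem:R}. By \eqref{eq:sigma2O}, \eqref{eq:CS} and Lemma
\ref{lem:third-moments},
\begin{align*}
0.064(1+s+s^2)\leq{}&(10s^3+11s\nu)+(6s^2-30s^3)+\frac{13}{12}\big(s-11s^2+30s^3-(6-58s)\nu\big)\\
&+\frac{28s}{15}\Big(\frac12-\frac{11}{2}s+15s^2+5\nu\Big)+\frac{25}{72}\big(25s^2(1-5s)+5(1-10s)\nu\big)\\
&-\Big(\frac{76}{15}s-\frac16\Big)\big(0.192(1+3s+7s^2)-10s^2-0.63\nu\big).
\end{align*}
Move all terms to the right and round each coefficient upwards. This yields
\begin{equation}\label{eq:final}
0\leq\psi(s)+(69s-4.86)\nu,\qquad\text{where }\psi(s)=-0.032+1.076s-11.927s^2+40.96s^3 .
\end{equation}
The function $\psi$ is concave on $[0,0.075]$, with $\psi(0.07)<-0.00107$ and $0<\psi'(0.07)<0.009$. Hence
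$\psi(s)<-0.001$. On the other hand, Lemma \ref{lem:window} gives
$(69s-4.86)\nu\leq 0.315\cdot 0.00234<0.00074$. This contradicts \eqref{eq:final}. \hfill$\Box$
\par\vspace{3mm}

\noindent\emph{Proof of Theorem \ref{thm:Lagrangian}}.
Suppose that $\lambda^{(1)}(H)>5!/5^5$. By Lemma \ref{lem:Frankl-Rodl}, $H$ has an induced subgraph $G$ that covers
pairs, has the same Lagrangian, and has a positive eigenvector. By Lemma \ref{lem:basic}, $G$ is thin. Proposition
\ref{prop:single-edge} shows that $G$ is a single edge, so $\lambda^{(1)}(G)=5!/5^5$, a contradiction. \hfill$\Box$
\par\vspace{3mm}

Corollary \ref{coro:all-n} follows by evaluating $P_H$ at the uniform vector and by applying Lemma \ref{lem:Holder}.

\section{Proof of Theorem \ref{thm:main-1}}
\label{sec4}

We first treat $p=\infty$ by Zykov's symmetrization, and then pass to all $p$.

\subsection{Preparation for the proof of Theorem \ref{thm:main-1}}

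Call a cancellative $5$-graph on $n$ vertices \emph{extremal} if it has the maximum number of edges. This maximum is
at least $t_5(n)$. To \emph{replace $u$ by a copy of $v$}, we delete all edges containing $u$ and then give $u$ the
same link as $v$. The result is cancellative by Lemma \ref{lem:basic}. Hence, in an extremal $5$-graph,
\begin{equation}\label{eq:degrees}
d(u)\geq d(v)-d(u,v)\qquad\text{for all }u\neq v,
\end{equation}
where $d(u,v)$ is the number of edges containing both vertices. In particular, if $uv$ is not covered, then
$d(u)=d(v)$ and the replacement produces another extremal $5$-graph. We call such a replacement a \emph{step}.

\begin{lemma}\label{lem:symmetrization}
Every extremal $5$-graph can be transformed by finitely many steps into a blow-up of a thin cancellative $5$-graph.
\end{lemma}

\begin{proof}
Partition the vertices into classes according to their links. No edge has two vertices in one class. If no edge meets
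both of two classes $U$ and $W$, replace the vertices of $U$, one at a time, by copies of a vertex of $W$. Each
replacement is a step, and afterwards there are fewer classes. When this is no longer possible, the $5$-graph is a
blow-up of the subgraph induced by one vertex from each class. That subgraph covers pairs, so it is thin by Lemma
\ref{lem:basic}.
\end{proof}

\begin{lemma}\label{lem:blow-up}
There is $n_0$ such that the following holds whenever $n\geq n_0$ or $5\mid n$. If an extremal $5$-graph $H$ on $n$
vertices is a blow-up of a thin cancellative $5$-graph $G$, then $H\cong T_5(n)$.
\end{lemma}

\begin{proof}
We may assume that all classes of the blow-up are nonempty. It suffices to show that $G$ is a single edge, since
$T_5(n)$ is the unique largest $5$-partite $5$-graph. Let $z_vn$ be the size of the class of $v\in V(G)$, so that
$P_G(\bm{z})=e(H)/n^5\geq t_5(n)/n^5$.

If $5\mid n$, then $P_G(\bm{z})\geq 5^{-5}$. By Theorem \ref{thm:Lagrangian}, $\bm{z}$ is a positive eigenvector
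corresponding to $\lambda^{(1)}(G)$, and Proposition \ref{prop:single-edge} applies.

Now suppose that there are arbitrarily large $n$ for which $G$ is not a single edge. By \eqref{eq:degrees}, every
vertex of $H$ has degree at least
\begin{equation}\label{eq:min-degree}
\frac{5t_5(n)}{n}-n^3=\big(5^{-4}-o(1)\big)n^4 .
\end{equation}
Vertices in different classes have disjoint links, because $G$ is thin. Hence $|V(G)|$ is bounded. Passing to a
subsequence, we may assume that $G$ is fixed and that $\bm{z}$ converges to a vector $\bm{z}^*$. Then
$P_G(\bm{z}^*)\geq 5^{-5}$. Apply Theorem \ref{thm:Lagrangian} and Proposition \ref{prop:single-edge} to the subgraph
induced by the support of $\bm{z}^*$. They show that this support is an edge $e$ of $G$. Take a vertex $u$ of $G$
outside $e$. By \eqref{eq:min-degree}, some member of the link of $u$ has positive weight under $\bm{z}^*$, and so it
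is a $4$-subset of $e$. This is impossible, since $G$ is thin.
\end{proof}

\begin{lemma}\label{lem:backwards}
Let $n\geq 10$. If one step transforms an extremal $5$-graph $H$ into $T_5(n)$, then $H\cong T_5(n)$.
\end{lemma}

\begin{proof}
Let $u$ be the vertex replaced. Then $H-u$ is complete $5$-partite with nonempty parts $V_1,\ldots,V_5$. Two vertices
of one part form the symmetric difference of two edges, so no edge of $H$ contains both. As $H$ is extremal, there is
an edge $e$ containing $u$. It meets four of the parts once each and misses the fifth, say $V_5$. For every
$v\in V_5$, the set $(e\setminus\{u\})\cup\{v\}$ is an edge, so $uv$ is not covered. Thus $H$ is $5$-partite with parts
$V_1,\ldots,V_4$ and $V_5\cup\{u\}$. Since $e(H)\geq t_5(n)$, we conclude that $H\cong T_5(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main-1}}

Take $n_0\geq 10$ as in Lemma \ref{lem:blow-up}. The case $n=5$ is trivial, so let $n\geq 10$. By Lemma
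\ref{lem:symmetrization} and Lemma \ref{lem:blow-up}, finitely many steps transform any extremal $5$-graph into
$T_5(n)$. Applying Lemma \ref{lem:backwards} to these steps in reverse order shows that $T_5(n)$ is the only extremal
$5$-graph.

Now let $H$ be any cancellative $5$-graph on $n$ vertices, and let $1<p\leq\infty$. By Corollary \ref{coro:all-n} and
Lemma \ref{lem:lambdaT},
\[
\lambda^{(p)}(H)\leq 5!\cdot 5^{-5/p}\,e(H)^{1-1/p}\leq 5!\cdot 5^{-5/p}\,t_5(n)^{1-1/p}=\lambda^{(p)}(T_5(n)).
\]
Equality forces $e(H)=t_5(n)$, and hence $H\cong T_5(n)$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:main-2}}
\label{sec5}

Our construction is a variant of Shearer's \cite{Shearer1996}, with blocks of size five in place of blocks of size
three. For $k\geq 2$, let $G_k$ be the $(k+2)$-graph whose vertex set consists of $k$ disjoint copies of
$\mathbb{Z}_5$, called \emph{blocks}. A set is an edge of $G_k$ if it has three vertices in one block and one vertex in
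every other block, and its elements sum to $0$ in $\mathbb{Z}_5$.

\begin{lemma}\label{lem:construction}
$G_k$ is cancellative and has $2k\cdot 5^{k-1}$ edges.
\end{lemma}

\begin{proof}
There are $10k$ choices for the triple, and then $5^{k-2}$ choices for the other vertices. Suppose that
$B\triangle C\subseteq A$ for edges $A$ and $B\neq C$. Every edge meets every block in an odd number of vertices, so
$B\triangle C$ meets every block in an even number of vertices. Being a subset of $A$, it must consist of two vertices
of one block. But then $B$ and $C$ have different sums, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main-2}}.
The $8$-graph $G_6$ has $30$ vertices and $12\cdot 5^5=37500$ edges, while $t_8(30)=4^6\cdot 3^2=36864$. This proves (1).

The $9$-graph $G_7$ has $35$ vertices and $218750$ edges. As $(35/9)^9<203500$, we have
$e(G_7)=\rho\,(35/9)^9$ with $\rho>1.074$. For $r\geq 9$, add the same $r-9$ new vertices to every edge of $G_7$. The
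resulting $r$-graph is cancellative. Blow it up to an $r$-graph $H$ on $n$ vertices, using $n/r+O(1)$ copies of each
new vertex and $9n/(35r)+O(1)$ copies of each old vertex. Then $H$ is cancellative and $e(H)=(\rho-o(1))(n/r)^r$.
Evaluating $P_H$ at the uniform vector and using Lemma \ref{lem:lambdaT}, we obtain for large $n$ and every $p$ that
\[
\lambda^{(p)}(H)\geq r!\,e(H)\,n^{-r/p}>1.07\cdot r!\,r^{-r}n^{r(1-1/p)}\geq 1.07\,\lambda^{(p)}(T_r(n)).
\]
This proves (2). \hfill$\Box$

\section{Concluding remarks}

Let $\rho_r$ be the supremum of $\lambda^{(1)}(H)\cdot r^r/r!$ over all cancellative $r$-graphs $H$. Then
$\rho_r\geq 1$, and by Lemma \ref{lem:basic}, Conjecture \ref{conj:Bollobas} holds asymptotically in uniformity $r$ if
and only if $\rho_r=1$.

\subsection{The remaining uniformities}

Adding a new vertex to every edge shows that $\rho_r$ is nondecreasing in $r$. We have proved that $\rho_5=1$ and
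$\rho_9>1$.

\begin{problem}
Determine the least $r\in\{6,7,8,9\}$ with $\rho_r>1$.
\end{problem}

The $8$-graph $G_6$ has fewer than $(30/8)^8$ edges, so Theorem \ref{thm:main-2}\,(1) does not show that $\rho_8>1$.

\subsection{Small orders}

The proof of Lemma \ref{lem:blow-up} uses compactness and gives no value of $n_0$.

\begin{problem}
Does every cancellative $5$-graph on $n$ vertices have at most $t_5(n)$ edges, for all $n$?
\end{problem}

By Corollary \ref{coro:all-n} and Lemma \ref{lem:lambdaT}, a positive answer for a given $n$ would also show that
$T_5(n)$ has the maximum $p$-spectral radius for that $n$ and every $p$.

\end{document}
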